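\documentclass[11pt]{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\let\phi=\varphi
\let\epsilon=\varepsilon
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{\sc\Large The metric Poincar\'e theorem for products of convex and pseudoconvex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $Y_1,\dots,Y_q$ be bounded domains, each of which is pseudoconvex with $C^{1,\alpha}$-boundary for some $\alpha>0$, or convex with $C^1$-boundary, or strictly convex. We show that, for $p>q$, no non-empty open subset of a product of $p$ bounded domains embeds isometrically into $\prod_j Y_j$ under the Kobayashi distance. This extends a theorem of Lemmens on strongly convex domains with $C^3$-boundary, and it answers his question about strictly convex domains with $C^1$-boundary. In the pseudoconvex case the result fails for $\alpha=0$, and without pseudoconvexity it fails even for $C^\infty$-boundaries.

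The proof uses a rank for metric spaces that is additive under products with the sup-metric. It also yields a bound for arbitrary bounded convex domains and a splitting theorem for $p=q$.
\end{abstract}

{\small\noindent{\bf Keywords:} Product domains, Kobayashi distance, isometric embeddings, pseudoconvexity, extremal discs, Hopf lemma

\noindent{\bf Subject Classification:} Primary 32F45; Secondary 51F99}

\section{Introduction}
The polydisc $\Delta^n$, $n\ge2$, has corners and the Euclidean ball has none. By Poincar\'e's theorem the two domains are not biholomorphic, and it is natural to ask to what extent the Kobayashi distance detects the corners of a product. Lemmens \cite[Theorem 1.1]{Le} proved that, for $p>q$, a product of $p$ bounded convex domains admits no isometric embedding into a product of $q$ bounded strongly convex domains with $C^3$-boundary. He suggested that strict convexity together with a $C^1$-boundary should be enough. We show that either of these two conditions is enough by itself, and that pseudoconvexity suffices as soon as the normal is H\"older continuous. Moreover, the obstruction is local.

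A convex domain $D$ is \emph{$\C$-strictly convex} if each complex affine hyperplane disjoint from $D$ meets $\overline D$ in at most one point. Strictly convex domains have this property. Subsets of a metric space always carry the restricted distance.

\begin{theorem}\label{thm:main}
Let $X_1,\dots,X_p$ be bounded domains or, more generally, connected Kobayashi hyperbolic manifolds of positive dimension. For $j=1,\dots,q$ let $Y_j\subset\C^{n_j}$ be a bounded domain satisfying one of the following conditions:
\begin{enumerate}[(a)]
\item $Y_j$ is pseudoconvex and has $C^{1,\alpha}$-boundary for some $\alpha\in(0,1]$;
\item $Y_j$ is convex and has $C^1$-boundary;
\item $Y_j$ is $\C$-strictly convex.
\end{enumerate}
If $p>q$, then no non-empty open subset of $\prod_i X_i$ embeds isometrically into $\prod_jY_j$ under the Kobayashi distance. If $p=q$, then $\prod_iX_i$ embeds isometrically into $\prod_jY_j$ if and only if there is a permutation $\pi$ such that each $X_i$ embeds isometrically into $Y_{\pi(i)}$.
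\end{theorem}

The embeddings are not assumed to be holomorphic or differentiable, and in (a) and (b) the boundary may contain analytic discs. Neither hypothesis in (a) can be dropped, even for $q=1$.

\begin{theorem}\label{thm:sharp}
For each $p\geq2$ there exist
\begin{enumerate}[(i)]
\item a bounded pseudoconvex domain in $\C^{2p+1}$ with $C^1$-boundary, and
\item a bounded domain in $\C^{2p+1}$ with $C^\infty$-boundary,
\end{enumerate}
into each of which $z\mapsto(z,0)$ embeds a neighbourhood of $0$ in $(\Delta^p,k_{\Delta^p})$ isometrically.
\end{theorem}

For $q=1$ the closing remark of \cite{Le}, which is due to Zimmer, excludes embeddings of a whole product in three cases: strongly pseudoconvex targets, by Gromov hyperbolicity \cite{BB}; strictly convex targets, by Rademacher's theorem; and convex targets with $C^{1,\alpha}$-boundary, provided the embedding is holomorphic. We take the use of Rademacher's theorem from that remark. Mahajan \cite{Ma} treated $C^1$-isometries between the ball and products of strongly convex domains. More recently, Lemmens and Walsh \cite{LW} showed that a bounded symmetric domain does not embed isometrically into one of lower rank, and they proved rigidity results in equal rank.

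As in \cite{Le}, products are handled by an argument in metric geometry. By \cite[Theorem 3.1.9]{Ko} the Kobayashi distance of a product is the maximum of the distances in the factors, so we give all products of metric spaces the sup-metric. Define the \emph{rank}, $\rk(N)$, of a non-empty metric space $N$ to be the supremum of the integers $k\geq 0$ such that $([-r,r]^k,\|\cdot\|_\infty)$ embeds isometrically into $N$ for some $r>0$.

\begin{theorem}\label{thm:metric}
Let $N=\prod_{j=1}^qN_j$ be a product of non-empty metric spaces, and let $M=\prod_{i=1}^pM_i$ be a product of locally compact length spaces, each with more than one point.
\begin{enumerate}[(i)]
\item We have $\rk(N)=\sum_j\rk(N_j)$. If a non-empty open subset of $M$ embeds isometrically into $N$, then $p\leq\sum_j\rk(N_j)$.
\item If $M$ embeds isometrically into $N$ and $p=\sum_j\rk(N_j)$, then $\{1,\dots,p\}$ is a disjoint union of sets $I_j$ such that $|I_j|=\rk(N_j)$ and $\prod_{i\in I_j}M_i$ embeds isometrically into $N_j$.
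\item Suppose that each $M_i$ contains a geodesic ray and each $N_j$ is proper and geodesic. If $M$ embeds isometrically into $N$ and $p>q$, then some $N_j$ has two distinct Busemann points at finite detour distance.
\end{enumerate}
\end{theorem}

An unbounded proper geodesic space contains a ray. So (iii) gives \cite[Theorem 1.2]{Le} without the hypothesis that all horofunctions are Busemann points. Part (i) is analogous to the additivity of the Minkowski rank for products defined by strictly convex norms \cite{BFS,FS}.

Theorem \ref{thm:metric} is proved in Section 2. In Section 3 we show that the domains $Y_j$ in Theorem \ref{thm:main} have rank one. We also bound the rank of an arbitrary bounded convex domain in terms of its complex faces (Theorem \ref{thm:convex}), and this bound is attained by all bounded symmetric domains. The examples are constructed in Section 4.

\section{The rank of product spaces}
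Let $f=(f_1,\dots,f_q)$ be an isometric embedding of a metric space $(M,d)$ into $\prod_j(N_j,\rho_j)$. We say that $j$ \emph{realises} the pair $(x,y)$ if $\rho_j(f_j(x),f_j(y))=d(x,y)$. Every pair is realised by some $j$. We write $e_1,\dots,e_k$ for the standard basis of $\R^k$.

\begin{lemma}\label{lem:real}
\begin{enumerate}[(i)]
\item If $j$ realises $(a,b)$ and $d(a,x)+d(x,y)+d(y,b)=d(a,b)$, then $j$ realises $(x,y)$.
\item If $M=[-2r,2r]^k$ and $j$ realises $(-2re_i,2re_i)$ for all $i\in I$, then $\rk(N_j)\geq|I|$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first assertion follows from the triangle inequality, as $f_j$ is $1$-Lipschitz. For the second, let $x\neq y$ in $[-r,r]^k$ be supported in $I$. After interchanging them if necessary, $\|y-x\|_\infty=y_i-x_i$ for some $i\in I$. The consecutive distances between $-2re_i,x,y,2re_i$ are $2r+x_i$, $y_i-x_i$ and $2r-y_i$. So $j$ realises $(x,y)$ by (i), and $f_j$ is isometric on a cube of dimension $|I|$.
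\end{proof}

We need one standard fact. If $a\neq b$ are points of a locally compact length space, then there is a geodesic $\gamma\colon[0,r]\to M$, with $r>0$, such that
\begin{equation}\label{eq:start}
\gamma(0)=a\quad\text{and}\quad d(\gamma(t),b)=d(a,b)-t\quad\text{for }0\le t\le r.
\end{equation}
To obtain it, apply the Arzel\`a--Ascoli theorem to initial pieces of almost shortest paths from $a$ to $b$. In particular, the set of midpoints of non-trivial geodesic segments is dense.

\begin{proof}[Proof of Theorem \ref{thm:metric}]
(i) If $[-2r,2r]^k$ embeds into $N$, then each of the $k$ pairs $(-2re_i,2re_i)$ is realised by some $j$. Hence $k\leq\sum_j\rk(N_j)$ by Lemma \ref{lem:real}(ii). The opposite inequality for $\rk(N)$ follows by taking products of cubes. By (\ref{eq:start}), each non-empty open subset of $M$ contains a product of $p$ non-trivial geodesic segments, which gives the second statement.

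(ii) Let $M_i^\circ$ be the set of midpoints of non-trivial geodesic segments in $M_i$, and let $M^\circ=\prod_iM_i^\circ$. Write $x[i,a]$ for the point obtained from $x$ by replacing $x_i$ by $a$. For $x\in M^\circ$ let $J_i(x)$ be the set of those $j$ that realise
\begin{equation}\label{eq:pair}
\bigl(x[i,\gamma(-2r)],\,x[i,\gamma(2r)]\bigr)
\end{equation}
for some $r>0$ and some geodesic $\gamma\colon[-2r,2r]\to M_i$ with $\gamma(0)=x_i$. These sets are non-empty. By Lemma \ref{lem:real}(i) we may decrease $r$, so Lemma \ref{lem:real}(ii) shows that $j$ lies in at most $\rk(N_j)$ of them. As $p=\sum_j\rk(N_j)$, each $J_i(x)$ is a singleton $\{\pi_x(i)\}$, and $|\pi_x^{-1}(j)|=\rk(N_j)$. In particular, $\pi_x(i)$ realises (\ref{eq:pair}) for every choice of $\gamma$.

Fix $x_i$ and $\gamma$. If $y\in M^\circ$, $y_i=x_i$ and $d(x,y)\leq r$, then $\pi_x(i)$ realises $(y[i,\gamma(-r)],y[i,\gamma(r)])$ by Lemma \ref{lem:real}(i), and hence $\pi_y(i)=\pi_x(i)$. Since $\prod_{k\neq i}M_k^\circ$ is dense in a connected space, any two of its points are joined by a chain in it with steps at most $r$. Thus $\pi_x(i)$ depends only on $x_i$. Changing $x_i$ therefore leaves $\pi_x(k)$ unchanged for $k\neq i$. It also leaves $\pi_x(i)$ unchanged, because the cardinalities of the fibres of $\pi_x$ are fixed. So $\pi=\pi_x$ is independent of $x$, and we put $I_j=\pi^{-1}(j)$.

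Suppose that $x\in M^\circ$, $y\in M\setminus\{x\}$, and that the maximum defining $d(x,y)$ is attained at a single index $i$. Let $j$ realise $(x,y)$, and take $\gamma$ as in (\ref{eq:start}) for the points $x_i,y_i$. For small $t>0$, Lemma \ref{lem:real}(i) shows that $j$ realises $(x,x[i,\gamma(t)])$. Hence $j\in J_i(x[i,\gamma(t/2)])$, that is, $j=\pi(i)$.

Now freeze the coordinates $k\notin I_j$ at points of $M_k^\circ$. The pairs just considered are dense among the pairs of distinct points in the resulting copy of $\prod_{i\in I_j}M_i$, because ties can be broken by moving coordinates of $y$ slightly towards those of $x$. By continuity $f_j$ is isometric on this copy.

(iii) We have an isometric embedding of $[-1,\infty)^p$ into $N$. For each $i$, some index realises $(-e_i,Te_i)$ for arbitrarily large $T$. As $p>q$, we may assume that the same index $j$ does so for $i=1,2$. Let
\[
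S=\{se_1+te_2\colon s,t\geq0,\ |s-t|\leq1\}.
\]
For $x,y\in S$ and $i=1,2$ we have $\|x+e_i\|_\infty=x_i+1$, and $\|Te_i-y\|_\infty=T-y_i$ for large $T$. As in Lemma \ref{lem:real}(ii), it follows that $f_j$ is isometric on $S$. We regard $S$ as a subset of $N_j$ with basepoint $0$. The rays $t\mapsto(t,t)$ and $t\mapsto(t+1,t)$ define Busemann points $h$ and $h'$ of $N_j$. Their restrictions to $S$ are $\max(-s,-t)$ and $\max(-s,-t-1)$, so $h\ne h'$. By the formula recalled in \cite[Section 2.1]{Le}, their detour distance is
\[
\lim_{t\to\infty}\bigl(t+h'(t,t)\bigr)+\lim_{t\to\infty}\bigl(t+1+h(t+1,t)\bigr)=1.\qedhere
\]
\end{proof}

\section{Convex and pseudoconvex domains in $\C^n$}
We begin with some standard facts, for which see \cite{JP,Ko}. Let $D\subset\C^n$ be a bounded domain, let $\delta$ be the Euclidean distance to $\partial D$, and let $\mathcal O_z$ be the set of holomorphic maps $\phi\colon\Delta\to D$ with $\phi(0)=z$. The Kobayashi--Royden metric is
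\[
\kappa_D(z;v)=\inf\{1/r\colon r>0,\ \phi\in\mathcal O_z,\ \phi'(0)=rv\},
\]
and $\hat\kappa_D(z;\cdot)$ is the largest norm below $\kappa_D(z;\cdot)$. The Kobayashi distance $k_D$ is the integrated form of $\kappa_D$, and also of $\hat\kappa_D$. It is locally Lipschitz and dominates a multiple of the Euclidean distance.

Bounded convex domains are taut, and so are bounded pseudoconvex domains with $C^1$-boundary \cite{KR}. If $D$ is taut, then $\{\phi'(0)\colon\phi\in\mathcal O_z\}$ is compact, and its convex hull is the closed unit ball of $\hat\kappa_D(z;\cdot)$. Moreover, by a theorem of M.~Kobayashi \cite{KoM}, see also \cite{NP},
\begin{equation}\label{eq:der}
\lim_{t\to0}k_D(z,z+tv)/|t|=\hat\kappa_D(z;v).
\end{equation}

\begin{lemma}\label{lem:tangent}
If $D$ is bounded and taut and $\rk(D,k_D)\geq p\geq1$, then there exist $z\in D$, vectors $v_1,\dots,v_p$ and complex linear functionals $\ell_1,\dots,\ell_p$ such that
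\[
\hat\kappa_D\Bigl(z;\sum_kt_kv_k\Bigr)=\|t\|_\infty\ \ (t\in\R^p),\qquad |\ell_i(\phi'(0))|\leq1\ \ (\phi\in\mathcal O_z),
\]
$\ell_i(v_i)=1$, and $\ell_i(v_k)=0$ for $k\neq i$.
\end{lemma}
\begin{proof}
An isometric embedding of a $p$-cube into $D$ is Lipschitz for the Euclidean distance, so it is differentiable at some interior point. Let $z$ be its value there and $v_1,\dots,v_p$ its partial derivatives. The first identity follows from (\ref{eq:der}). By the Hahn--Banach theorem there is $\ell_i$ with $\ell_i(v_i)=1$ and $|\ell_i|\leq\hat\kappa_D(z;\cdot)$. For $k\ne i$ we get $|1\pm\ell_i(v_k)|\leq1$, so $\ell_i(v_k)=0$.
\end{proof}

The next lemma is a form of the duality for extremal discs used by Poletsky \cite{Po} and by Royden and Wong \cite{RW}. Let $m$ be normalised length measure on $\T=\partial\Delta$, and let $\mathcal A$ be the space of continuous maps $\overline\Delta\to\C^n$ that are holomorphic in $\Delta$.

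\begin{lemma}\label{lem:dual}
Let $P(\zeta,u)$ be continuous on $\T\times\C^n$, sublinear in $u$, and positive for $u\neq0$. Put $P^*(\zeta,\ell)=\max\{\re\ell(u)\colon P(\zeta,u)\leq1\}$. Suppose that $\ell\in(\C^n)^*$ satisfies $\re\ell(\psi(0))\leq c$ for all $\psi\in\mathcal A$ with $P(\zeta,\psi(\zeta))<1$ on $\T$. Then there is $h\colon\Delta\to(\C^n)^*$ in the Hardy class $H^1$ with
\[
h(0)=\ell\quad\text{and}\quad\int_\T P^*(\zeta,h(\zeta))\,dm\leq c.
\]
\end{lemma}
\begin{proof}
By the Hahn--Banach theorem, $\psi\mapsto\re\ell(\psi(0))$ extends to a real linear functional on $C(\T,\C^n)$ that is bounded above by $c\max_\zeta P(\zeta,\psi(\zeta))$. The extension is the real part of integration against a $(\C^n)^*$-valued measure. On $\mathcal A$ this measure represents $\ell(\psi(0))$. By the F.~and M.~Riesz theorem it equals $h\,dm$, with $h\in H^1$ and $h(0)=\ell$. The inequality $\re\int h(\psi)\,dm\leq c$ holds for continuous $\psi$ with $P(\zeta,\psi(\zeta))\leq1$, and hence, by bounded approximation, for measurable ones. Taking the supremum over these completes the proof.
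\end{proof}

\subsection{Convex domains}
The \emph{height}, $\hgt(D)$, of a bounded convex domain is the largest $r$ for which there are complex affine hyperplanes $H_1,\dots,H_r$, all disjoint from $D$, such that
\begin{equation}\label{eq:chain}
\overline D\cap H_1\supsetneq\overline D\cap H_1\cap H_2\supsetneq\dots\supsetneq\overline D\cap H_1\cap\dots\cap H_r\neq\emptyset.
\end{equation}
A $\C$-strictly convex domain clearly has height one. So does a convex domain with $C^1$-boundary, since only one such hyperplane passes through each boundary point.

\begin{theorem}\label{thm:convex}
Every bounded convex domain satisfies $\rk(D,k_D)\leq\hgt(D)$.
\end{theorem}
\begin{proof}
Suppose that the rank is at least $p\ge1$, and apply Lemma \ref{lem:tangent}. We may assume that $z=0$. As $\mathcal O_0$ is convex, there are $\phi_k\in\mathcal O_0$ with $\phi_k'(0)=v_1+\dots+v_k$ for $k=1,\dots,p$. Let $P(\zeta,u)$ be the Minkowski functional of $D$ evaluated at $\zeta u$. If $\psi\in\mathcal A$ and $P(\zeta,\psi(\zeta))<1$ on $\T$, then $\zeta\psi(\zeta)$ belongs to $\mathcal O_0$. So Lemma \ref{lem:dual} gives $h_i\in H^1$ with $h_i(0)=\ell_i$ and
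\[
\int_\T\max_{w\in\overline D}\re\bigl(\bar\zeta h_i(\zeta)(w)\bigr)\,dm\leq1.
\]
For $i\leq k$ we have $\int\bar\zeta h_i(\zeta)(\phi_k(\zeta))\,dm=\ell_i(\phi_k'(0))=1$. Hence, for almost every $\zeta$, the maximum is attained at $w=\phi_k(\zeta)$. As $h_i(\zeta)\neq0$ almost everywhere, $H_i(\zeta)=\phi_p(\zeta)+\ker h_i(\zeta)$ is a hyperplane disjoint from $D$ for almost every $\zeta$.

Consider the $H^1$-function $\zeta^{-1}h_i(\zeta)(\phi_k(\zeta)-\phi_p(\zeta))$. If $i\leq k$, it vanishes at $0$ and has real part zero on $\T$, so it vanishes identically. If $i>k$, it equals $-1$ at $0$, so it is non-zero almost everywhere on $\T$. Thus, for almost every $\zeta$, the point $\phi_k(\zeta)\in\overline D$ lies in $H_i(\zeta)$ if and only if $i\leq k$. This gives (\ref{eq:chain}) with $r=p$.
\end{proof}

\begin{remark}
By Theorem \ref{thm:metric}, if a non-empty open subset of $\prod_{i=1}^pX_i$ embeds isometrically into a product of arbitrary bounded convex domains $Y_j$, then $p\leq\sum_j\hgt(Y_j)$. For a bounded symmetric domain of rank $r$, realised as a unit ball, the sets in (\ref{eq:chain}) are faces. Chains of proper faces correspond to chains of non-zero tripotents \cite{Lo}, so the height is at most $r$. Since the domain contains an isometric copy of $\Delta^r$, both sides in Theorem \ref{thm:convex} equal $r$. This gives a local form of the rank inequality in \cite{LW}.
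\end{remark}

\subsection{Pseudoconvex domains}
Without convexity, the usual estimate $\delta(\phi(\zeta))\geq c(1-|\zeta|)$ is not available. The following averaged version will be sufficient. The use of translates of $-\log\delta$ in its proof goes back to \cite{KR}; see also \cite{Ha}.

\begin{lemma}\label{lem:hopf}
If $D$ is a bounded pseudoconvex domain with $C^1$-boundary and $\phi\colon\Delta\to D$ is holomorphic, then
\[
\int_\T\log\frac1{\delta(\phi(r\zeta))}\,dm\leq(1+o(1))\log\frac1{1-r}\quad\text{as }r\to1.
\]
\end{lemma}
\begin{proof}
Fix $\xi\in\partial D$ and $0<\gamma<1$. We first find a ball $B$ centred at $\xi$ and a function $v$ on $B\cap D$ such that $-v$ is plurisubharmonic and $0<v\leq\delta^\gamma$.

Choose $a>0$ with $4a^{1-\gamma}<\log(3/2)$, and let $\nu$ be the inner unit normal at $\xi$. As the boundary is $C^1$, we have $z+R\nu\in D$ for $z\in D$ near $\xi$ and small $R>0$, and $\delta(z+R\nu)/(\delta(z)+R)\to1$ as $(z,R)\to(\xi,0)$. Put
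\[
v_R(z)=R^\gamma\bigl(\log(\delta(z+R\nu)/R)+2a\bigr).
\]
By Oka's lemma $-v_R$ is plurisubharmonic. We can choose $R_0$ and $B$ so that $\delta\leq aR_0$ on $B\cap D$ and, writing $x=\delta(z)/R$,
\[
x^{-\gamma}(\log(1+x)+a)\leq \frac{v_R(z)}{\delta(z)^\gamma}\leq x^{-\gamma}(\log(1+x)+3a)
\]
for $z\in B\cap D$ and $0<R\leq R_0$. Let $v(z)=\min\{v_R(z)\colon\delta(z)\leq R\leq R_0\}$. Then $v>0$, and the choice $x=a$ gives $v\leq4a^{1-\gamma}\delta^\gamma$. If $1/2\le x\le1$, then $v_R\geq\log(3/2)\delta^\gamma$, so the minimum is attained only for $R>2\delta(z)$. Near a given point $z_0$, therefore, $v$ is the minimum of $v_R$ over the fixed interval $\frac32\delta(z_0)\leq R\leq R_0$. Thus $-v$ is continuous and plurisubharmonic.

Now let $\zeta\in\T$ be a point at which $\phi$ has a non-tangential limit $\xi$. If $\xi\in\partial D$, then $v\circ\phi$ is positive and superharmonic on a small sector with vertex $\zeta$ and opening $\gamma\pi$, symmetric about the radius. Mapping the sector onto a half-disc and applying Hopf's lemma gives $v(\phi(r\zeta))\geq c(1-r)^{1/\gamma}$ for $r$ near $1$. Hence $\delta(\phi(r\zeta))\geq c'(1-r)^{1/\gamma^2}$. As $\gamma<1$ is arbitrary,
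\begin{equation}\label{eq:ae}
\limsup_{r\to1}\frac{\log\delta(\phi(r\zeta))}{\log(1-r)}\leq1.
\end{equation}
This is also true if $\xi\in D$, so it holds almost everywhere.

By Harrington's theorem \cite{Ha}, a bounded pseudoconvex domain with Lipschitz boundary carries a plurisubharmonic function comparable to $-\delta^\eta$ for some $\eta>0$. Hopf's lemma then gives $\delta(\phi(r\zeta))\geq c(1-r)^{1/\eta}$ uniformly in $\zeta$. So the quotients in (\ref{eq:ae}) are uniformly bounded above for $r\ge1/2$, and Fatou's lemma completes the proof.
\end{proof}

\begin{theorem}\label{thm:psc}
A bounded pseudoconvex domain $D$ with $C^{1,\alpha}$-boundary, $0<\alpha\le 1$, has rank one under the Kobayashi distance.
\end{theorem}
\begin{proof}
The rank is at least one by (\ref{eq:start}). Suppose that it is at least two, and apply Lemma \ref{lem:tangent} with $p=2$. The vector $v_1+v_2$ is a convex combination of vectors $\phi'(0)$ with $\phi\in\mathcal O_z$. Any $\phi$ that occurs with positive weight satisfies
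\[
\ell_1(\phi'(0))=\ell_2(\phi'(0))=1.
\]
Fix such a $\phi$. Let $\varrho$ be a $C^{1,\alpha}$ defining function for $D$, put $\beta=1/(1+\alpha)$, and for $w\in D$ define the norm
\[
\|u\|_w=\max\left\{\frac{|\partial\varrho(w)u|}{\delta(w)},\frac{|u|}{\delta(w)^\beta}\right\}.
\]
Since $\varrho(w+u)\leq-c\delta(w)+2|\partial\varrho(w)u|+C|u|^{1+\alpha}$, there is $c_0>0$, independent of $w$, such that $w+u\in D$ whenever $\|u\|_w\leq c_0$. The dual norm is
\[
\|\ell\|_w^*=\min\{|t|\delta(w)+|e|\delta(w)^\beta\colon\ell=t\,\partial\varrho(w)+e,\ t\in\C,\ e\in(\C^n)^*\}.
\]
As $\partial\varrho\wedge\partial\varrho=0$, and $\partial\varrho$ and $\delta$ are bounded, it follows that
\begin{equation}\label{eq:wedge}
|\ell\wedge\ell'|\leq C\delta(w)^{-1-\beta}\|\ell\|_w^*\|\ell'\|_w^*\quad\text{for all }\ell,\ell'\in(\C^n)^*.
\end{equation}

Fix $0<r<1$, and let $\psi\in\mathcal A$ satisfy $\|\psi(\zeta)\|_{\phi(r\zeta)}\leq c_0$ on $\T$. The discs $\phi(r\zeta)+t\zeta\psi(\zeta)$, $0\leq t\leq1$, have their boundaries in a compact subset of $D$, and the disc with $t=0$ lies in $D$. By the continuity principle they all lie in $D$. Hence $r+\re\ell_i(\psi(0))\leq1$. Lemma \ref{lem:dual} now gives $h_1,h_2\in H^1$, depending on $r$, with
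\[
h_i(0)=\ell_i\quad\text{and}\quad\int_\T\|h_i(\zeta)\|^*_{\phi(r\zeta)}\,dm\leq\frac{1-r}{c_0}.
\]
The function $W=h_1(v_1)h_2(v_2)-h_1(v_2)h_2(v_1)$ belongs to $H^{1/2}$ and $W(0)=1$. By (\ref{eq:wedge}) and Jensen's inequality,
\[
0\leq\int_\T\log|W|\,dm\leq C+2\log(1-r)+(1+\beta)\int_\T\log\frac1{\delta(\phi(r\zeta))}\,dm,
\]
with $C$ independent of $r$. Since $1+\beta<2$, Lemma \ref{lem:hopf} shows that the right-hand side tends to $-\infty$ as $r\to1$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
A connected hyperbolic manifold is a locally compact length space under its Kobayashi distance. By (\ref{eq:start}) and Theorems \ref{thm:convex} and \ref{thm:psc}, each $Y_j$ has rank one. So Theorem \ref{thm:metric}(i) gives the first assertion, and Theorem \ref{thm:metric}(ii) gives the permutation in the second. Conversely, a product of isometric embeddings is an isometric embedding.
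\end{proof}

\section{Domains containing a piece of the polydisc}
Both domains in Theorem \ref{thm:sharp} come from one construction. Use coordinates $(z,t,s)\in\C^p\times\C^p\times\C$, and put
\[
\sigma=z_1\cdots z_p\,s,\qquad x=(\log|z_1|,\dots,\log|z_p|),
\]
the latter where it is defined. Over the torus $x=0$ the boundary will be tangent to $\re\sigma=0$, which removes the corner. A disc on which some $z_i$ vanishes will be unable to profit from the extra room, because $\sigma$ vanishes at the same point.

Fix $\sqrt{p-1}<\lambda<\lambda'<\sqrt p$, and let
\[
L(x)=\sum_ix_i+\lambda|x|,\qquad\Gamma=\Bigl\{x\in\R^p\colon\sum_ix_i+\lambda'|x|<0\Bigr\},
\]
where $|x|$ is the Euclidean norm. Then $\Gamma$ is an open cone containing $-\mathbf 1=(-1,\dots,-1)$. With $\eta=\lambda-\sqrt{p-1}\in(0,1)$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:L}
L(x)\geq x_i+\eta|x_i|\quad\text{for all }i.
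\end{equation}
On $\R^p\times\C$ we write $R=(|x|^2+|\sigma|^2)^{1/2}$ and $E=\{R<3\sqrt p\}$.

\begin{lemma}\label{lem:Psi}
There is a continuous function $\Psi(x,\sigma)$ on $E$, smooth away from the origin, such that:
\begin{enumerate}[(i)]
\item $\Psi(\re\omega,\sigma)$ is plurisubharmonic in $(\omega,\sigma)\in\C^p\times\C$, where defined;
\item $0\leq\Psi(x,0)\leq(\lambda'-\lambda)|x|$ and $|\nabla_x\Psi|\leq\lambda'-\lambda$;
\item $\partial\Psi/\partial\im\sigma$ is bounded, and $\partial\Psi/\partial\re\sigma\to+\infty$ at the origin.
\end{enumerate}
\end{lemma}
\begin{proof}
For $0<R<1/e$ put $\epsilon(R)=1/\log(1/R)$, $\Lambda(R)=\log\log(1/R)$, $B(R)=\int_0^R\epsilon$, and
\[
\Psi_0=\Lambda(R)\re\sigma+4R+4B(R),\qquad \Psi_0(0,0)=0.
\]
Along a complex line with direction $(a,b)\in\C^p\times\C$, the Laplacian $\mathcal L$ of a function of $(\re\omega,\sigma)$ is the sum of its second derivatives in the directions $V=(\re a,b)$ and $V'=(\re(ia),ib)$. Let $\tau,\tau'\in\R$ be the components of $V,V'$ along the unit vector $(x,\sigma)/R$. Put $S=|V|^2+|V'|^2$ and $T=S-\tau^2-\tau'^2$. As $B''=\epsilon^2/R\le B'/R$, we have
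\[
\mathcal LR=T/R\quad\text{and}\quad\mathcal LB\geq\epsilon^2S/R.
\]
Taking $\sigma$-components gives $|b-\tau\sigma/R|^2+|ib-\tau'\sigma/R|^2\leq T$. Hence $|\tau'-i\tau|\,|\sigma|/R\leq\sqrt{2T}$, which implies that $\sqrt S\,|\sigma|/R\leq2\sqrt T$ and $|b|\leq3\sqrt T$. The gradient of $\Lambda(R)$ has norm $\epsilon/R$, and its Hessian has norm at most $\epsilon/R^2$. Therefore
\[
|\mathcal L(\Lambda\re\sigma)|\leq\frac\epsilon R\Bigl(\frac{|\sigma|}RS+2|b|\sqrt S\Bigr)\leq\frac{8\epsilon\sqrt{ST}}R\leq\frac{4T+4\epsilon^2S}R.
\]
So $\Psi_0(\re\omega,\sigma)$ is plurisubharmonic where $R>0$. It is continuous, and $\{R=0\}$ lies in the complex hyperplane $\sigma=0$, so it is plurisubharmonic throughout. Moreover, $|\nabla\Psi_0-\Lambda\nabla\re\sigma|\leq9$ and $0\le\Psi_0(x,0)\leq8|x|$. Thus $\Psi(x,\sigma)=\Psi_0(\theta x,\theta\sigma)$ has the required properties for small $\theta>0$.
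\end{proof}

Define $g\colon\R\to\R$ by $g(0)=0$, $g(\tau)=\tau e^{-1/\tau}$ for $\tau>0$, and $g(\tau)=-g(\tau^2/400)$ for $\tau<0$. This function is increasing, smooth, and flat at $0$. We consider two choices of a function $u$ on $E$:
\[
\text{(I)}\quad u=\sum_ix_i+\lambda R+\Psi(x,\sigma),\qquad\qquad\text{(II)}\quad u=\re\sigma+g(L(x)).
\]
In both cases $u(x,0)<0$ for $x\in\Gamma$. In case (I), $u$ is smooth away from the origin, and its derivative in the direction $(\mathbf 1,0)$ is at least $p-\lambda'\sqrt p>0$ there. In case (II), $u$ is smooth everywhere, because $g$ is flat at $0$ and $L$ is homogeneous and smooth away from $0$. In that case $\partial u/\partial\re\sigma=1$.

\subsection{The domains}
For a positive integer $d$, let $\mathcal F$ consist of the plurisubharmonic functions
\[
|z_i|^2-1,\qquad|t_i|^2-1,\qquad|t_iz_{i+1}^d-z_i^{d+2}|^2,\qquad|s|^2,
\]
with indices modulo $p$. Let $K$ be the compact set on which they are all at most $0$. On $K$ we have $|z_i|^{d+2}\leq|z_{i+1}|^d$. So either $z=0$, or no $z_i$ vanishes and the numbers $-x_i\geq0$ agree up to a factor $(1+2/d)^p$. Fix $d$ so large that this factor is at most $2$ and forces $x\in\Gamma\cup\{0\}$.

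Let $G=\{\psi<2\tau_0\text{ for all }\psi\in\mathcal F\}$ and $x^0=-(\log2)\mathbf 1$. By compactness we can choose $\tau_0>0$ and $c>0$ so small that the following hold on $\overline G$:
\begin{itemize}
\item $\|z\|_\infty<2$, $(x^0,\sigma)\in E$ and $u(x^0,\sigma)<0$;
\item if $\|z\|_\infty\geq1/4$, then no $z_i$ vanishes and $(x,\sigma)\in E$;
\item if $1/4\leq\|z\|_\infty\leq1/2$, then $u(x,\sigma)\leq-2c$.
\end{itemize}
Let $\chi_0,\chi_1$ be smooth, convex, non-decreasing functions on $\R$ such that $\chi_0$ vanishes exactly on $(-\infty,0]$, $\chi_1=-c$ on $(-\infty,-2c]$, and $\chi_1$ is the identity on $[-c/2,\infty)$. On $\overline G$ define
\[
Q=\sum_{\psi\in\mathcal F}\chi_0(\psi-\tau_0),\qquad
\tilde u=\begin{cases}\chi_1(u(x,\sigma))&\text{if }\|z\|_\infty\geq1/4,\\-c&\text{if }\|z\|_\infty\leq1/2.\end{cases}
\]
Let $\Sigma=\{x=0,\ \sigma=0\}$ in case (I), and $\Sigma=\emptyset$ in case (II). By Sard's theorem there is a regular value $A>0$ of $-\tilde u/Q$ on $(G\cap\{Q>0\})\setminus\Sigma$ so large that $\tilde u+AQ>0$ on $\partial G$. Let $D$ be the component containing $0$ of
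\[
\{w\in G\colon\tilde u(w)+AQ(w)<0\}.
\]
Put $\hat x=x$ if $\|z\|_\infty>1/2$, and $\hat x=x^0$ otherwise. By construction,
\begin{equation}\label{eq:key}
\log|z_i|\leq\hat x_i\quad\text{and}\quad u(\hat x,\sigma)<0\quad\text{on }D.
\end{equation}

\begin{lemma}\label{lem:bdry}
In case (I), $D$ is pseudoconvex and has $C^1$-boundary. In case (II), $D$ has $C^\infty$-boundary.
\end{lemma}
\begin{proof}
Consider a boundary point outside $\Sigma$. If $Q>0$ there, then $\tilde u+AQ$ has non-zero differential by the choice of $A$. If $Q=0$, then $dQ=0$ and $\tilde u=u$ nearby. The differential is again non-zero, since $(z,t,s)\mapsto(x,\sigma)$ is a submersion. This settles case (II).

In case (I), $\tilde u+AQ$ is plurisubharmonic on the pseudoconvex set $G$, so $D$ is pseudoconvex. Near a point of $\Sigma\cap\partial D$ use the coordinates $(z,t,\sigma)$. By Lemma \ref{lem:Psi}, the derivative of $u+AQ$ with respect to $\re\sigma$ tends to $+\infty$ at $\Sigma$, while its other first derivatives stay bounded. So $D$ is locally the region below a continuous graph over the remaining variables. The graphing function is smooth off a closed subset of the hyperplane $\im\sigma=0$, and its gradient tends to $0$ at that subset. Hence it is $C^1$.
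\end{proof}

\begin{lemma}\label{lem:schwarz}
In both cases there is $r_1\in(0,1)$ such that every holomorphic map $(z,t,s)\colon\Delta\to D$ with $|z_i(0)|<r_1$ satisfies $|z_i'(0)|\leq1-|z_i(0)|^2$.
\end{lemma}
\begin{proof}
Let $r_1$ be small, and suppose that $Z=z_i$ violates the inequality. After a slight dilation, the disc is holomorphic near $\overline\Delta$ with values in $D$, and $Z$ has no zeros on $\T$. Since $|Z|<2$, Rouch\'e's theorem gives a zero of $Z$ of modulus less than $2r_1$. Composing with an automorphism of $\Delta$, we may assume that $Z(0)=0$, $|Z'(0)|>3/4$, and
\begin{equation}\label{eq:bad}
(1-|b|^2)|Z'(b)|>1-|Z(b)|^2\quad\text{for some }|b|<2r_1.
\end{equation}
In particular, $\sigma(0)=0$. Write $Z(\zeta)=\zeta F(\zeta)$. By the Poisson--Jensen formula $\log|F|=w-y$, where $w$ is the Poisson integral of $\log^+|Z|$, and $y\ge0$ is the Poisson integral of $\log^+(1/|Z|)$ plus the Green potential of the zeros of $F$. Put $\mu=y(0)$. Then $\mu\leq\log(8/3)<1$. The zeros of $F$ have modulus at least $e^{-\mu}$, so $y$ is harmonic on $|\zeta|<e^{-\mu}$. We claim that
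\begin{equation}\label{eq:claim}
w(0)\leq\theta\mu,
\end{equation}
where $\theta<1$ depends only on $\eta$.

Assume this for the moment. For small $r_1$, Harnack's inequality gives $\log|F(b)|\leq-(1-\theta)\mu/2$ and $|F'(b)/F(b)|\leq C\mu$, with $C$ absolute. Hence $|Z(b)|\leq|b|$, and $|Z'(b)|\leq|F(b)|(1+2Cr_1\mu)\leq1$ if $4Cr_1\le1-\theta$. This contradicts (\ref{eq:bad}). It remains to prove (\ref{eq:claim}).

\emph{Case (I).} Let $\tilde x$ be the Poisson integral of the values of $\hat x$ on $\T$. It is the real part of a holomorphic map, and $(\tilde x,\sigma)$ stays in a compact subset of the convex set $E$. So $\Psi(\tilde x,\sigma)$ is bounded and subharmonic, and
\[
\int_\T\Psi(\hat x,\sigma)\,dm\geq\Psi(\tilde x(0),0)\geq0.
\]
As $u\geq L+\Psi$, (\ref{eq:key}) gives $\int L(\hat x)\,dm\leq0$. The function $\tau+\eta|\tau|$ is increasing, so (\ref{eq:L}) and (\ref{eq:key}) yield
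\[
\int_\T\bigl(\log|Z|+\eta\bigl|\log|Z|\bigr|\bigr)\,dm\leq0.
\]
Thus $(1+\eta)w(0)\leq(1-\eta)\mu$.

\emph{Case (II).} The argument is modelled on Burkholder's one-sided maximal inequality \cite{Bu}. Put $v=\re\sigma$, and $\gamma(\tau)=g(\tau^2/400)$ for $\tau\geq0$. Note that $\gamma(\tau)/\tau$ is increasing. By (\ref{eq:L}) and (\ref{eq:key}), away from the zeros of $Z$ we have
\begin{equation}\label{eq:v}
v\leq-g(\log|Z|)\leq\gamma\bigl(y+\log(1/|\zeta|)\bigr).
\end{equation}
Let $\beta>3\sqrt\mu$. The function $y\colon\overline\Delta\to[0,\infty]$ is continuous, and it is harmonic on the open set $\Omega=\{\zeta\in\Delta\colon y(\zeta)<\beta\}$. For $|\zeta|<e^{-\beta}$, Harnack's inequality gives
\[
y(\zeta)\leq\mu\coth\frac{\beta-\mu}2\leq\mu\Bigl(1+\frac4\beta\Bigr)<\beta.
\]
So on $\partial\Omega\cap\Delta$ we have $y=\beta$ and $\log(1/|\zeta|)\leq\beta$, whence $v\leq\gamma(2\beta)$. On $\partial\Omega\cap\T$ we have $y\le\beta$ and $v\leq\gamma(y)$. In either case $v\leq\gamma(2\beta)y/\beta$. By the maximum principle,
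\[
W:=\frac{2y}\beta-\frac v{\gamma(2\beta)}\geq\frac y\beta\quad\text{on }\overline\Omega.
\]
The function equal to $\min(W,1)$ on $\Omega$ and to $1$ elsewhere is therefore non-negative and superharmonic on $\Delta$. At a point of $\T$ where $\log|Z|>\beta^2/100$, we have $y=0$, and $v\leq-\gamma(2\beta)$ by (\ref{eq:v}). So this function tends to $1$ there. Consequently,
\[
m\{\log|Z|>\beta^2/100\}\leq W(0)=2\mu/\beta.
\]
In other words, $m\{\log|Z|>\tau\}\leq\mu/(5\sqrt\tau)$ for $\tau>9\mu/100$. Since $\log|Z|<1$, integration gives $w(0)\leq9\mu/100+2\mu/5\leq\mu/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
By Lemma \ref{lem:bdry}, the two domains $D$ have the stated properties, and it remains to compute distances. For $a\in\Delta^p$ and $\omega\in\T^p$ consider the disc
\[
z_i(\zeta)=\frac{\omega_i\zeta+a_i}{1+\bar a_i\omega_i\zeta},\qquad t_i(\zeta)=\omega_i^{d+2}\omega_{i+1}^{-d}\zeta^2,\qquad s(\zeta)=0.
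\]
For $a=0$ it lies in $K$, so $Q$ vanishes on it for all small $a$. As $a\to0$, we have $\log|z_i(\zeta)|/\log|\zeta|\to1$, uniformly in $\omega$ and in $1/4\leq|\zeta|<1$. So, for small $a$, we have $x\in\Gamma$ wherever $\|z(\zeta)\|_\infty>1/2$. Hence $\tilde u<0$ on the disc, and the disc lies in $D$.

The derivatives of these discs at $0$ are the vectors $(v,0,0)$, where $v$ runs through the extreme points of the unit ball of $\kappa_{\Delta^p}(a;\cdot)$. Thus
\[
\hat\kappa_D((a,0,0);(v,0,0))\leq\kappa_{\Delta^p}(a;v)\quad\text{for all }v\in\C^p,
\]
whenever $a$ lies in $U=r_2\Delta^p$ with $r_2$ small. Any two points $a,a'\in U$ are joined inside $U$ by a geodesic of $\Delta^p$. So $k_D((a,0,0),(a',0,0))\leq k_{\Delta^p}(a,a')$.

Conversely, by Lemma \ref{lem:schwarz}, the projection $(z,t,s)\mapsto z$ does not increase the Kobayashi length of curves in $D\cap\{\|z\|_\infty<r_1\}$. So a curve from $(a,0,0)$ to $(a',0,0)$ that stays in this set has length at least $k_{\Delta^p}(a,a')$. A curve that leaves it has length at least $k_\Delta(r_2,r_1)$, which exceeds the diameter of $U$ if $r_2$ is small. Hence the embedding of $U$ is isometric.
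\end{proof}

Theorem \ref{thm:sharp} shows that condition (a) is sharp, in the H\"older scale, for the local statement in Theorem \ref{thm:main}. It does not decide whether the \emph{whole} bidisc can embed isometrically into a bounded domain with $C^1$-boundary. By Theorem \ref{thm:main}, such a domain could be neither convex nor pseudoconvex with $C^{1,\alpha}$-boundary. We also leave open whether a Dini continuous normal is enough in (a).

\end{document}
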